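\documentclass[reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb}
\usepackage{enumitem}
\usepackage{mathrsfs}
\usepackage{geometry}
\usepackage{hyperref}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\renewcommand{\subset}{\subseteq}
\renewcommand{\supset}{\supseteq}
\newcommand{\N}{\mathbb{N}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathscr{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\up}[1]{\lfloor #1 \rfloor}
\DeclareMathOperator{\Dom}{Dom}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\setenumerate{label={\normalfont (\roman*)},itemsep=0pt}

\begin{document}
\title[Displaying ends with few dominating vertices]{Tree-decompositions that display all ends \\ with at most $k$ dominating vertices}
\author{Claude}
\date{Autonomous unpublished manuscript}

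\begin{abstract}
For each $k\in\N$, every connected graph has a tree-decomposition of finite adhesion displaying precisely the ends dominated by at most $k$ vertices, and a spanning tree that is end-faithful for these ends. The case $k=0$ is due to Carmesin. Both statements fail for the set of all finitely dominated ends.
\end{abstract}

\maketitle

\section{Introduction}

Halin \cite{Halin64} conjectured in 1964 that every connected graph has a spanning tree with exactly one rooted ray in each end. Seymour and Thomas \cite{ST} and Thomassen \cite{Thomassen} disproved this, which leaves the question of which ends can always be captured by a tree. Following a suggestion of Diestel \cite{Diestel92}, Carmesin \cite{Carmesin} showed that the topological ends, those dominated by no vertex, can be: they are displayed by a tree-decomposition of finite adhesion, and some spanning tree is end-faithful for them. Pitz \cite{Pitz} gave a short proof, which yields connected parts and upwards disjoint separators.

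Koloschin, Krill and Pitz \cite{KKP} then proved that a set of ends of a graph $G$ can be displayed if and only if it is $G_\delta$ in the space $|G|$, and Albrechtsen, Pitz and Schaut \cite{APS} showed that the decomposition can then be chosen linked. The undominated ends are $G_\delta$ because they are the ends that avoid the closures of all balls around a fixed vertex. This argument does not distinguish an end with one dominating vertex from an end with many. At the other extreme, the graph of Seymour and Thomas is infinitely connected, so its only end is dominated by uncountably many vertices.

In this note we determine how far the two theorems extend to finitely dominated ends. We first prove that \emph{for each $k\in\N$, every connected graph has a tree-decomposition of finite adhesion that displays precisely the ends dominated by at most $k$ vertices, and a spanning tree that is end-faithful for these ends} (Theorem~\ref{thm:k}). The parts are connected, and comparable separators share at most $k$ vertices, so for $k=0$ we recover \cite[Theorems~4.2 and~4.3]{Pitz}. The proof combines the envelopes of \cite{KP,Pitz} with a packing argument that counts dominating vertices. It gives a more general result, which also contains the theorems of Halin \cite{Halin78} and Diestel \cite{Diestel16} on normal spanning trees.

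The natural next step would be to treat all finitely dominated ends at once. We prove that this is impossible (Theorem~\ref{thm:counter}): \emph{there is a connected graph in which no tree-decomposition of finite adhesion distinguishes the finitely dominated ends, and in which every spanning tree has no ray in one such end and two disjoint rays in another.} In particular, this graph is a counterexample to Halin's conjecture, although each of its ends is dominated by only countably many vertices. Here `countably' cannot be improved to `finitely', since a connected graph whose ends are all finitely dominated contains no subdivided infinite clique, and hence has a normal spanning tree \cite{Halin78}.

\section{Background on ends and dominating vertices}

\subsection{Ends}
Our terminology is that of \cite{Bible}, with $0\in\N$, and we identify induced subgraphs with their vertex sets. For an end $\eps$ of $G$ and a finite set $X$ of vertices, $C(X,\eps)$ is the component of $G-X$ in which the rays of $\eps$ have tails. For $U\subset V(G)$, let $\partial U$ be the set of ends $\eps$ such that $C(X,\eps)$ meets $U$ for every finite $X$. Note that each $C(X,\eps)$ then contains infinitely many vertices of $U$.

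We write $N(C)$ for the set of vertices outside $C$ that have a neighbour in $C$. A \emph{region} is a non-empty connected induced subgraph $C$ for which $N(C)$ is finite. An end $\eps$ \emph{lives} in a region $C$ if its rays have tails in $C$, that is, if $C=C(N(C),\eps)$.

\subsection{Dominating vertices}
A vertex $v$ \emph{dominates} an end $\eps$ if $v\in C(X,\eps)$ for every finite set $X$ not containing $v$. This is equivalent to the usual definition by an infinite fan from $v$ to a ray of $\eps$. Let $\Dom(\eps)$ be the set of all vertices dominating $\eps$, and call $\eps$ \emph{finitely dominated} if this set is finite (possibly empty). If $\eps$ lives in a region $C$, then $\Dom(\eps)\subset C\cup N(C)$.

The following is a variant of a standard fact; compare \cite{DK} and \cite[Lemma~2.2]{Pitz}.

\begin{lemma}\label{lem:nested}
Let $C_0\supset C_1\supset\cdots$ be regions with empty intersection. Then exactly one end $\eps$ lives in every $C_n$. For each finite set $X$ we have $C_n\subset C(X,\eps)$ for all large $n$, and $\Dom(\eps)$ consists of the vertices that lie in $N(C_n)$ for all large $n$.
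\end{lemma}

\begin{proof}
Pick vertices $v_n\in C_n$ and join $v_n$ to $v_{n+1}$ by a path in $C_n$. The union of these paths is infinite, connected and locally finite, and has only finitely many vertices outside each $C_n$. So it contains a ray with a tail in every $C_n$.

Let $\eps$ be any end living in every $C_n$, and let $X$ be finite. For large $n$ the connected graph $C_n$ avoids $X$, and so $C_n\subset C(X,\eps)$. This shows that $\eps$ is unique, and that every vertex lying in $N(C_n)$ for all large $n$ dominates $\eps$. Conversely, a dominating vertex lies in $C_n\cup N(C_n)$ for all $n$, but in $C_n$ for only finitely many $n$.
\end{proof}

\subsection{Tree-decompositions and spanning trees}
A \emph{tree-decomposition} $(T,\cV)$ of $G$ assigns to each node $t$ of a tree $T$ a \emph{part} $V_t\subset V(G)$, so that every vertex and every edge of $G$ lies in some part, and the nodes whose parts contain any given vertex form a subtree of $T$. The \emph{separator} of an edge $e=st$ of $T$ is $X_e=V_s\cap V_t$. The decomposition has \emph{finite adhesion} if every $X_e$ is finite. In that case, an end $\eps$ of $G$ directs each edge $e$ towards the component of $T-e$ whose parts cover $C(X_e,\eps)$. The directed edges all point to one node or to one end of $T$, and we say that $\eps$ \emph{lives} there.

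The decomposition \emph{displays} a set $\Psi$ of ends if $\Psi$ is the set of ends of $G$ that live in ends of $T$, and each end of $T$ has exactly one end of $G$ living in it. It \emph{distinguishes} $\Psi$ if no two ends in $\Psi$ live in the same node or end of $T$. When $T$ is rooted, we compare its edges in the tree order. A rooted spanning tree of $G$ is \emph{end-faithful} for $\Psi$ if each end in $\Psi$ contains exactly one of its rays starting at the root.

\subsection{Small sets of vertices}
A family $\cF$ of finite subsets of $V(G)$ is \emph{hereditary} if it contains $\emptyset$ and is closed under taking subsets. A set of vertices is \emph{$\cF$-small} if all its finite subsets belong to $\cF$. Two vertices are \emph{strongly linked} if $G$ contains uncountably many independent paths between them. We call a hereditary family $\cF$ \emph{admissible} if no infinite $\cF$-small set consists of pairwise strongly linked vertices.

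The main example is the family of all sets of at most $k$ vertices. It is admissible because it has no infinite small sets at all.

\section{Envelopes that count dominating vertices}

A set $U$ of vertices has \emph{finite adhesion} in $G$ if every component of $G-U$ is a region. The one external result that our proofs need is the envelope theorem of Kurkofka and Pitz \cite{KP}, in the following form.

\begin{theorem}[{\cite[Theorem~3.1]{Pitz}}]\label{thm:envelope}
For every set $U$ of vertices in a connected graph there is a connected set $U^*\supset U$ of finite adhesion with $\partial U^*=\partial U$.
\end{theorem}

Given a region $C$, the construction in \cite{Pitz} applies this theorem to the set of all vertices of $C$ with a neighbour in $N(C)$. The resulting set has in its closure every end in $C$ that is dominated by even one vertex of $N(C)$. We apply the theorem instead to a maximal packing of finite connected sets, each of which has many neighbours in $N(C)$.

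\begin{lemma}\label{lem:step}
Let $\cF$ be hereditary, let $C$ be a region of $G$, and let $Z\subset C$ be finite and non-empty. Then there is a connected set $P$ with $Z\subset P\subset C$ such that
\begin{enumerate}
\item every component $D$ of $C-P$ is a region of $G$ with $N(D)\cap N(C)\in\cF$, and
\item every end $\eps\in\partial P$ satisfies $\Dom(\eps)\cap N(C)\notin\cF$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $W=N(C)$. By Zorn's lemma there is a maximal collection $\cA$ of pairwise disjoint, finite, connected sets $A\subset C$ with $N(A)\cap W\notin\cF$. Let $U=Z\cup\bigcup\cA$, and let $P=U^*$ be obtained by applying Theorem~\ref{thm:envelope} in the graph $C$. Since $W$ is finite, the ends of $C$ correspond to the ends of $G$ that live in $C$, and this correspondence preserves the closures of subsets of $C$. Hence $\partial P=\partial U$ holds in $G$ as well.

A component $D$ of $C-P$ has finitely many neighbours in $P$, and its other neighbours lie in $W$. So it is a region. Suppose that $N(D)\cap W\notin\cF$. Then a finite connected subset of $D$ containing a neighbour of each vertex in $N(D)\cap W$ could be added to $\cA$, contrary to maximality. This proves (i).

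For (ii), let $\eps\in\partial P=\partial U$. For each $w\in W\setminus\Dom(\eps)$ choose a finite set $X_w$ with $w\notin X_w\cup C(X_w,\eps)$. Then $w$ has no neighbour in $C(X_w,\eps)$. Let $X$ be the union of these finitely many sets $X_w$. As $C(X,\eps)$ contains infinitely many vertices of $U$, it meets infinitely many members of $\cA$. One of them, $A$ say, avoids $X$ and hence lies in $C(X,\eps)$. Thus $N(A)\cap W\subset\Dom(\eps)\cap W$. The former set is not in $\cF$, so neither is the latter.
\end{proof}

\section{Tree-decompositions that display ends with few dominating vertices}

We follow the level-by-level scheme of \cite{Pitz}. However, $H_{n+1}$ need no longer contain all neighbours of $H_n$, so we need a new reason why the sets $H_n$ exhaust the graph. For general admissible families this involves enumerating independent paths in advance, an idea taken from \cite{PitzNST}.

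\begin{lemma}\label{lem:sequence}
Let $G$ be a connected graph and let $\cF$ be admissible. Then there are sets $H_0\subset H_1\subset\cdots$ of finite adhesion, with $|H_0|=1$ and $\bigcup_n H_n=V(G)$, such that for every $n$ and every component $C$ of $G-H_n$ the set $P_C:=C\cap H_{n+1}$ has the following properties:
\begin{enumerate}
\item $P_C$ is non-empty and connected, and contains a neighbour of each vertex in $N(C)$;
\item $N(D)\cap N(C)\in\cF$ for every component $D$ of $C-P_C$;
\item there is no end $\eps\in\partial P_C$ for which $\Dom(\eps)$ is $\cF$-small.
\end{enumerate}
\end{lemma}

\begin{proof}
For any two vertices $u,v$ that are not strongly linked, fix a maximal set of independent $u$--$v$ paths. It is countable, so we may list it as a finite or infinite sequence $Q_0(u,v),Q_1(u,v),\ldots$.

Let $H_0$ consist of any one vertex. Given $H_n$ and a component $C$ of $G-H_n$, let $Z_C$ consist of one neighbour in $C$ of each vertex in $N(C)$, together with all vertices of $C$ that lie on a path $Q_j(u,v)$ with $u,v\in N(C)$ and $j\leq n$. This set is finite and non-empty. Let $P_C$ be given by Lemma~\ref{lem:step} for $C$ and $Z_C$, and obtain $H_{n+1}$ by adding all these sets $P_C$ to $H_n$. The components of $G-H_{n+1}$ are the components of the graphs $C-P_C$. So $H_{n+1}$ has finite adhesion, and (i)--(iii) hold.

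Suppose that $G-\bigcup_nH_n$ has a component $K$, and let $C_n$ be the component of $G-H_n$ containing $K$. Each vertex of $N(K)$ lies in $H_n$, and hence in $N(C_n)$, for all large $n$. If $N(K)$ were finite, we would have $K=C_n$ for some $n$, although $C_n$ meets $H_{n+1}$. So $N(K)$ is infinite. Each of its finite subsets lies in $N(C_n)\cap N(C_{n+1})$ for some $n$, so $N(K)$ is $\cF$-small by (ii).

As $\cF$ is admissible, there are two vertices $u,v\in N(K)$ that are not strongly linked. Every path $Q_j(u,v)$ avoids $K$, because for large $n$ its vertices in $C_n$ belong to $H_{n+1}$. But there is a $u$--$v$ path whose interior is non-empty and lies in $K$. This contradicts the maximality of the chosen set of paths.
\end{proof}

\begin{theorem}\label{thm:td}
Let $G$ be a connected graph, let $\cF$ be admissible, and let $\Psi$ be the set of ends $\eps$ for which $\Dom(\eps)$ is $\cF$-small. Then $G$ has a rooted tree-decomposition of finite adhesion into connected parts that displays $\Psi$ and satisfies $X_e\cap X_{e'}\in\cF$ for all edges $e<e'$.
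\end{theorem}

\begin{proof}
Take the sets $H_n$ from Lemma~\ref{lem:sequence}, and let $\cC_n$ be the set of components of $G-H_n$. Put $P_G=H_0$. Let $T$ be the tree on $\{G\}\cup\bigcup_n\cC_n$ with root $G$ in which the children of a node $C$ are the components of $C-P_C$. The sets $P_C$ partition $V(G)$. As parts we take
\[
V_C=N(C)\cup P_C,
\]
which are connected by (i).

Consider an edge of $G$ between $u\in P_C$ and $v\in P_D$, where $C\neq D$. Distinct nodes of equal height are non-adjacent subgraphs of $G$, so we may assume that $D$ has greater height than $C$. Then $u\in N(D)$, and the edge lies in $V_D$. Next, a vertex $v\in P_C$ belongs to $V_C$ and to the parts $V_D$ with $v\in N(D)$, and to no others. Each such $D$ lies above $C$ in $T$, and every node $D'$ with $D\subset D'\subsetneq C$ also has $v\in N(D')$. So these nodes form a subtree, and $(T,\cV)$ is a tree-decomposition.

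The edge joining a node $C$ to its parent has the finite separator $N(C)$, and an end of $G$ directs this edge away from the root if and only if it lives in $C$. Suppose that $e<e'$ have upper endpoints $C$ and $D'$, and let $D$ be the child of $C$ containing $D'$. Then $X_e\cap X_{e'}\subset N(C)\cap N(D)$, so $X_e\cap X_{e'}\in\cF$ by (ii).

An end of $T$ corresponds to a sequence $C_0\supset C_1\supset\cdots$ with $C_n\in\cC_n$. Its intersection is empty, as the $H_n$ cover $V(G)$. By Lemma~\ref{lem:nested}, exactly one end $\eps$ of $G$ lives in this end of $T$, and every finite subset of $\Dom(\eps)$ lies in some $N(C_n)\cap N(C_{n+1})$. Hence $\eps\in\Psi$ by (ii).

Conversely, let $\eps\in\Psi$. Since $H_0$ is finite, $\eps$ lives in some $C_0\in\cC_0$. If $\eps$ lives in $C_n\in\cC_n$, then by (iii) there is a finite set $X\supset N(C_n)$ with $C(X,\eps)\subset C_n-P_{C_n}$. So $\eps$ lives in a child $C_{n+1}$ of $C_n$. By induction, $\eps$ lives in an end of $T$.
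\end{proof}

\begin{theorem}\label{thm:st}
In the situation of Theorem~\ref{thm:td}, the graph $G$ has a spanning tree that is end-faithful for $\Psi$.
\end{theorem}

\begin{proof}
We keep the notation of the previous proof. Let $D$ be a child of $C$. Since $C$ is connected, some vertex of $P_C$ lies in $N(D)$. By (i) there is therefore an edge $e_D$ between $P_C$ and $P_D$. Let $S$ consist of all these edges and one spanning tree of each $P_C$. Contracting the sets $P_C$ in $S$ yields $T$, so $S$ is a spanning tree of $G$. We root it at the vertex of $H_0$. Note that $e_D$ is the only edge of $S$ between $D$ and $G-D$.

Let $\eps\in\Psi$ live in $C_0\supset C_1\supset\cdots$ with $C_n\in\cC_n$. The edges $e_{C_0},e_{C_1},\ldots$ lie in this order on a rooted ray $R$ of $S$. This ray has a tail in every $C_n$, so $R\in\eps$ by Lemma~\ref{lem:nested}. Any rooted ray of $S$ that belongs to $\eps$ enters every $C_n$. It thus contains every $e_{C_n}$, and so equals $R$.
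\end{proof}

Taking for $\cF$ the family of all sets of at most $k$ vertices, we obtain our first main result.

\begin{theorem}\label{thm:k}
Let $k\in\N$, let $G$ be a connected graph, and let $\Psi_k$ be the set of its ends that are dominated by at most $k$ vertices. Then
\begin{enumerate}
\item $G$ has a rooted tree-decomposition of finite adhesion into connected parts that displays $\Psi_k$ and satisfies $|X_e\cap X_{e'}|\leq k$ for all edges $e<e'$, and
\item $G$ has a spanning tree that is end-faithful for $\Psi_k$. \qed
\end{enumerate}
\end{theorem}

By \cite[Theorem~1 and Corollary~2]{APS}, it follows that $\Psi_k$ is $G_\delta$ in $|G|$, and that it is also displayed by a linked tree-decomposition which records the dominating vertices and combined degrees of its ends.

Two other choices of $\cF$ are worth noting. Strongly linked vertices have uncountable degree, so the finite sets with at most $k$ vertices of uncountable degree form an admissible family. Hence Theorems~\ref{thm:td} and~\ref{thm:st} apply to the ends that have at most $k$ dominating vertices \emph{of uncountable degree}, whatever the number of their other dominating vertices.

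Secondly, suppose that $G$ contains no fat $TK^{\aleph_0}$, that is, no subdivision of the multigraph obtained from $K^{\aleph_0}$ by replacing each edge with $\aleph_1$ parallel edges. Then no infinite set of vertices is pairwise strongly linked, so the family of all finite sets is admissible. Theorem~\ref{thm:td} now displays all ends of $G$, which by \cite{KKP} is equivalent to $G$ having a normal spanning tree. This is Diestel's criterion \cite{Diestel16}, which extends that of Halin \cite{Halin78}.

\section{A graph whose finitely dominated ends cannot be displayed}

We build a graph by repeatedly adding a new vertex whose neighbourhood is a clique, and we identify each vertex with the clique to which it was attached. Formally, call two sets \emph{adjacent} if one is an element of the other, and let $V$ be the smallest set closed under the following rules.
\begin{enumerate}[label=(V\arabic*)]
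\item Every finite set of pairwise adjacent elements of $V$ belongs to $V$. In particular, $\emptyset\in V$.
\item Let $a_0,a_1,\ldots\in V$ satisfy $a_i\in a_j$ for all $i<j$, and suppose that every set which is an element of infinitely many $a_j$ is itself one of the $a_i$. Then $\{a_0,a_1,\ldots\}\in V$.
\end{enumerate}
The members of $V$ are hereditarily countable, so $|V|\leq 2^{\aleph_0}$. For the rest of this note, $G$ is the graph on $V$ with this adjacency. We call a vertex \emph{finite} or \emph{infinite} according to its size as a set. The elements of any vertex are pairwise adjacent.

The graph $G$ is a close relative of the uncountably chromatic graph of Bowler and Pitz \cite{BP}, which simplifies an example of Soukup \cite{Soukup}. Lemma~\ref{lem:press} below is a diagonal argument of the kind used in \cite{BP} and familiar from the theory of non-special trees.

Let $<$ be the transitive closure of the relation $\in$ on $V$. It is a well-founded partial order with least element $\emptyset$. For a vertex $u$ and a set $X\subset u$, put
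\[
\up{u}=\{v\in V\colon v\geq u\}\qquad\text{and}\qquad \up{u}_X=\{v\in\up{u}\colon X\subset v\}.
\]

\begin{lemma}\label{lem:order}
The following hold for all vertices $u,v,x$.
\begin{enumerate}
\item Any two vertices below $v$ are comparable.
\item If $x<u\leq v$ and $x\in v$, then $x\in u$.
\item The set $\up{u}_X$ is connected for every $X\subset u$, and $N(\up{u})=u$.
\end{enumerate}
In particular, $G=\up{\emptyset}$ is connected, and $\up{q}$ is a region for every finite vertex $q$.
\end{lemma}

\begin{proof}
We prove (i) and (ii) by induction on $v$. The elements of $v$ form a chain, so any two vertices $w,w'<v$ satisfy $w,w'\leq a$ for some $a\in v$. This gives (i). In (ii) we may assume that $u<v$, so that $u\leq a$ for some $a\in v$. Then $x$ and $a$ are adjacent and $x<a$. Hence $x\in a$, and so $x\in u$ by induction.

For (iii), every $v\in\up{u}_X$ other than $u$ has an element $a\geq u$, and $a\in\up{u}_X$ by (ii). By well-foundedness, repeating this step leads from $v$ to $u$. Clearly $u\subset N(\up{u})$. Conversely, if $x\notin\up{u}$ is adjacent to some $v\in\up{u}$, then $x\in v$. So $x<u$ by (i), and $x\in u$ by (ii).
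\end{proof}

\begin{lemma}\label{lem:ends}
Let $q_0<q_1<\cdots$ be finite vertices with a common subset $X$ such that the sets $q_n\setminus X$ are pairwise disjoint. Then the regions $\up{q_n}$ have empty intersection, and the unique end $\eps$ that lives in all of them has $\Dom(\eps)=X$.
\end{lemma}

\begin{proof}
Suppose that $v$ is a minimal vertex in the intersection. Since $v>q_0$, some $a\in v$ satisfies $a\geq q_0$. By the minimality of $v$, for all large $n$ we have $a\notin\up{q_n}$, and hence $a\in N(\up{q_n})=q_n$. Thus $a\in X\subset q_0$, contradicting $a\geq q_0$. The rest follows from Lemma~\ref{lem:nested}.
\end{proof}

\begin{lemma}\label{lem:countable}
Every end $\eps$ of $G$ is dominated by only countably many vertices.
\end{lemma}

\begin{proof}
If $q$ is a finite vertex and $\up{q}$ meets $\Dom(\eps)$, then $\eps$ lives in $\up{q}$, and so
\begin{equation}\label{eq:dom}
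\Dom(\eps)\subset\up{q}\cup q.
\end{equation}

Suppose that $d,d'\in\Dom(\eps)$ are incomparable. Choose $u\leq d$ minimal with $u\not\leq d'$, and $u'\leq d'$ minimal with $u'\not\leq d$. Then $u\neq u'$, and both are infinite by \eqref{eq:dom}. By Lemma~\ref{lem:order}(i), the vertices strictly below $u$ are precisely the common lower bounds of $d$ and $d'$, and the same is true for $u'$. So if $x\in u$, then all but finitely many $a\in u'$ satisfy $x<a<u$, and hence $x\in a$ by Lemma~\ref{lem:order}(ii). Now (V2) gives $x\in u'$. By symmetry $u=u'$, a contradiction.

Thus $\Dom(\eps)$ is a chain. Given $d<d'$ in this chain, let $q$ be minimal with $d<q\leq d'$. An infinite vertex has no immediate predecessor, so $q$ is finite. By \eqref{eq:dom}, the elements of $\Dom(\eps)$ below $d$ all lie in $q$. So each non-maximal element of $\Dom(\eps)$ has only finitely many predecessors in this chain, which is therefore countable.
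\end{proof}

A \emph{choice function} is a map $f$ with $f(v)\in v$, defined on a set of vertices that includes all the infinite ones. A statement such as `$f(v)\in X$' includes the assertion that $f(v)$ is defined.

\begin{lemma}\label{lem:press}
For every choice function $f$ there are a vertex $p$ and a finite set $X\subset p$ such that $B=\up{p}_X$ has the following properties.
\begin{enumerate}[label={\normalfont(\alph*)}]
\item No $v\in B$ has $f(v)\in X$.
\item For every $q\in B$ and every finite non-empty $Y\subset q\cap B$, some $v\in\up{q}_{X\cup Y}$ has $f(v)\in Y$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose not. We construct pairs $(p_n,X_n)$ satisfying (a), beginning with $p_0=X_0=\emptyset$, and write $B_n=\up{p_n}_{X_n}$. Given $(p_n,X_n)$, let $q_n$ and $Y_n$ witness the failure of (b), and put
\[
X_{n+1}=X_n\cup Y_n\qquad\text{and}\qquad p_{n+1}=X_{n+1}\cup\{q_n\}.
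\]
Since $X_{n+1}\subset q_n$, the set $p_{n+1}$ is a vertex by (V1). We have $B_{n+1}\subset\up{q_n}_{X_{n+1}}\subset B_n$, so the new pair satisfies (a).

Let $t=\bigcup_nX_n=\bigcup_nY_n$. Its elements are pairwise adjacent, and $p_n\leq y<q_n<p_{n+1}$ for all $y\in Y_n$. We may therefore write $t=\{a_0,a_1,\ldots\}$ with $a_i\in a_j$ for $i<j$. Suppose that $x$ is an element of infinitely many $a_j$. For every large $n$ we then have $x<p_{n+1}\leq a_j$ for one of these $a_j$, and so $x\in p_{n+1}=X_{n+1}\cup\{q_n\}$ by Lemma~\ref{lem:order}(ii). As the $q_n$ are distinct, $x\in t$. Hence $t$ is an infinite vertex by (V2).

Now $t\in B_n$ for every $n$, while $f(t)\in X_n$ for some $n$. This contradicts (a).
\end{proof}

\begin{theorem}\label{thm:counter}
The graph $G$ is connected, each of its ends is dominated by only countably many vertices, and the following hold.
\begin{enumerate}
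\item For every tree-decomposition of $G$ of finite adhesion and every sufficiently large $m\in\N$, two distinct ends with exactly $m$ dominating vertices each live in the same node.
\item For every spanning tree $S$ of $G$ and every sufficiently large $m\in\N$, some end with exactly $m$ dominating vertices contains no ray of $S$.
\item For every spanning tree $S$ of $G$, some finitely dominated end contains two disjoint rays of $S$.
\end{enumerate}
\end{theorem}

\begin{proof}
The first two assertions are in Lemmas~\ref{lem:order} and~\ref{lem:countable}. For each of (i)--(iii) we shall specify a choice function $f$ and take $p$, $X$ and $B$ from Lemma~\ref{lem:press}.

We begin with a construction used for both (i) and (ii). Let $m>|X|$. Starting from $z=X\cup\{p\}$ and repeatedly replacing $z$ by $z\cup\{z\}$, we find a vertex $z\in B$ with exactly $m$ elements and $z\setminus X\subset B$. Lemma~\ref{lem:press}(b) with $Y=z\setminus X$ shows that
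\begin{equation}\label{eq:dense}
\text{for every }q\in\up{z}_z\text{ there is }t\in\up{q}_z\text{ with }f(t)\in z.
\end{equation}
A \emph{thread} is a sequence $t_0,t_1,\ldots$ in $\up{z}_z$ such that, for all $n$,
\[
f(t_n)\in z\qquad\text{and}\qquad t_{n+1}\geq q_n:=z\cup\{t_n\}.
\]
Each such $q_n$ is a finite vertex in $\up{z}_z$. So by \eqref{eq:dense}, for every $q\in\up{z}_z$ there is a thread with $t_0\geq q$. Since $t_n<q_n\leq t_{n+1}$, Lemma~\ref{lem:ends} shows that a unique end lives in all the regions $\up{q_n}$. We call it the \emph{end of the thread}. Its dominating vertices are precisely the $m$ elements of $z$.

\smallskip
(i) Let $(T,\cV)$ have finite adhesion, and root $T$ arbitrarily. For $v\in V$, let $c(v)$ be the least height of a node whose part contains $v$. For an infinite vertex $v=\{a_0<a_1<\cdots\}$, put $f(v)=a_{c(v)}$. By Lemma~\ref{lem:order}(ii), the $m$ least elements of any $t\in\up{z}_z$ are those of $z$. Hence every term $t_n$ of a thread has $c(t_n)<m$.

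Let $\eps$ be the end of a thread. For every edge $e$ of $T$, the component $C(X_e,\eps)$ contains some $t_n$ by Lemma~\ref{lem:nested}. So $\eps$ cannot direct an edge upwards into a node of height at least $m$, and therefore lives in a node $s$ of height less than $m$. Choose the thread so that $s$ has maximum height. Let $W$ be the separator of the edge joining $s$ to its parent, or $W=\emptyset$ if $s$ is the root, and pick $n$ with $\up{q_n}\subset C(W,\eps)$.

The finite vertices $z\cup\{q_n\}$ and $q_n\cup\{q_n\}$ are distinct and lie in $\up{q_n}_z$. They are incomparable, because both have $q_n$ as their greatest element. By Lemma~\ref{lem:order}(i) their up-closures are disjoint, so for one of them, $r$ say, the end $\eps$ does not live in $\up{r}$. Take a thread starting in $\up{r}$, and let $\eps'$ be its end. Then $\eps'$ lives in $\up{r}\subset C(W,\eps)$. So $\eps'\neq\eps$, and the node in which $\eps'$ lives is $s$ or lies above $s$. By maximality, it is $s$.

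\smallskip
(ii) Root $S$ at $\emptyset$. For vertices $\emptyset\neq u\leq v$, let $g(v,u)$ be the first vertex outside $\up{u}$ on the path in $S$ from $v$ to the root. Then $g(v,u)\in u$ by Lemma~\ref{lem:order}(iii). In particular, $f(v):=g(v,v)$ defines a choice function.

Let $\eps$ be the end of a thread, and suppose that it contains a ray of $S$. Then it contains a rooted one. Let $R$ be a tail of this rooted ray that avoids $z$. For all large $n$, the ray $R$ starts outside $\up{q_n}$ and has a tail inside it. So $R$ meets $q_n=z\cup\{t_n\}$, which means that $t_n\in R$. Hence there are $i<j$ such that $t_i$ precedes $t_j$ on $R$. The path in $S$ from $t_j$ to the root runs back along $R$ to $t_i$, and $t_i\notin\up{t_j}$. Thus $f(t_j)\in R$, although $f(t_j)\in z$. This is a contradiction.

\smallskip
(iii) Define $g$ and $f$ as in (ii). We first show that
\begin{equation}\label{eq:exit}
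g(v,q)\in q\setminus X\quad\text{for every non-empty }q\in B\text{ and every }v\in\up{q}_X,
\end{equation}
using induction on $v$. The path in $S$ from $v$ to the root stays inside $\up{v}\subset\up{q}$ until it reaches $f(v)$. If $f(v)\notin\up{q}$, then $g(v,q)=f(v)$, which is not in $X$ by Lemma~\ref{lem:press}(a). Otherwise $f(v)\in\up{q}_X$ by Lemma~\ref{lem:order}(ii), and $g(v,q)=g(f(v),q)$ with $f(v)<v$. This proves \eqref{eq:exit}.

We now choose edges $y_ny'_n$ inside $B$, starting with $y_0=p$ and $y'_0=X\cup\{p\}$. Given $y_n$ and $y'_n$, the set $q_n:=X\cup\{y_n,y'_n\}$ is a finite vertex in $B$. By \eqref{eq:exit}, the map $v\mapsto g(v,q_n)$ on $\up{q_n}_X$ takes only the values $y_n$ and $y'_n$. It takes both, by Lemma~\ref{lem:press}(b) with $Y=\{y_n\}$ and with $Y=\{y'_n\}$. Since $\up{q_n}_X$ is connected, it contains an edge $y_{n+1}y'_{n+1}$ with
\[
g(y_{n+1},q_n)=y_n\qquad\text{and}\qquad g(y'_{n+1},q_n)=y'_n.
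\]
As $y_n,y'_n<q_n\leq y_{n+1},y'_{n+1}$, Lemma~\ref{lem:ends} yields an end $\eps$ that lives in every $\up{q_n}$ and has $\Dom(\eps)=X$.

The path in $S$ from $y_{n+1}$ to the root passes through $y_n$, and until then stays in $\up{q_n}$. So the paths $y_nSy_{n+1}$ combine to a ray $R$ of $S$ that leads away from the root, and whose vertices after $y_n$ all lie in $\up{q_n}$. Thus $R\in\eps$, and $g(w,q_0)=y_0$ for all $w\in R-y_0$. In the same way, the vertices $y'_n$ give a ray $R'\in\eps$ of $S$ with $g(w,q_0)=y'_0$ for all $w\in R'-y'_0$. Hence $R-y_0$ and $R'-y'_0$ are disjoint rays of $S$ in $\eps$.
\end{proof}

Theorems~\ref{thm:k} and~\ref{thm:counter} together show exactly which finite numbers of dominating vertices can be handled simultaneously.

\begin{corollary}
The following are equivalent for every set $K\subset\N$.
\begin{enumerate}
\item Every connected graph has a tree-decomposition of finite adhesion that distinguishes all its ends $\eps$ with $|\Dom(\eps)|\in K$.
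\item Every connected graph has a spanning tree that is end-faithful for all its ends $\eps$ with $|\Dom(\eps)|\in K$.
\item $K$ is finite.
\end{enumerate}
\end{corollary}

\begin{proof}
If $K$ is finite, apply Theorem~\ref{thm:k} with an upper bound $k$ for $K$. If $K$ is infinite, apply Theorem~\ref{thm:counter}(i) and (ii) with a sufficiently large $m\in K$.
\end{proof}

\end{document}
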